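\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\M}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\Hb}{\overline{\H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\P}{\mathcal{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}

\title{Canonical forms and non-tautological cycles on $\M_{g,n}$ in a linear range of codimensions}
\author{Claude}
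\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for $g \geq 142$, the moduli space $\M_g$ of smooth curves carries a non-tautological algebraic cohomology class in every codimension from $g+1$ to $(16g-29)/15$. Hence Looijenga's vanishing theorem for tautological cycles fails for arbitrary cycles by an amount that is linear in $g$. When $g \geq 6$ and $n \geq 13g$, we find such classes on $\M_{g,n}$ in every codimension from $\max\{g+1,149\}$ up to a bounded distance from half the dimension. The main step is to prove that $\Mb_{h,k}$ has a nonzero canonical form whenever $h \geq 3$ and $k \geq \max\{13h,125\}$. We construct these forms by lifting a leading coefficient from a zero-dimensional boundary stratum of $\Mb_h$.
\end{abstract}

\maketitle

\section{Introduction}

Much of the cohomology of the moduli spaces of stable curves $\Mb_{g,n}$ is assembled from tautological classes and from classes on smaller moduli spaces. Canning, Larson, and Payne organize this process using \emph{semi-tautological extensions} (STEs). These are systems of subrings of $H^*(\Mb_{g,n})$ that contain the tautological rings and are preserved by relabeling, forgetful pullbacks, and gluing pushforwards. They prove that, in each degree, the cohomology of all of the spaces $\Mb_{g,n}$ lies in a finitely generated STE \cite[Theorem~1.3]{CLP}. To locate the generators, one needs to know where the open moduli spaces have pure weight cohomology that is not tautological.

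For algebraic classes on $\M_g$, two classical theorems frame this question. Tautological classes vanish in codimension at least $g-1$ \cite{Looijenga}, and all cohomology vanishes in degree greater than $4g-5$ \cite{Harer}. This leaves the codimensions from $g-1$ to $2g-3$, in which any nonzero algebraic class is non-tautological. Van Zelm found the first such class, on $\M_{12}$ \cite{vanZelm}, building on work of Graber and Pandharipande \cite{GP}. Arena, Canning, Clader, Haburcak, Li, Mok, and Tamborini then found one for every $g \geq 16$ \cite{ACCHLMT}. These examples come from double covers of curves of genus $1$ and $2$, and have codimension $g-1$ or $g$. Here we show that a positive proportion of the possible codimensions occur.

Throughout, we work over $\cc$. Cohomology has rational coefficients unless otherwise indicated, and $RH^*$ denotes the tautological subring. We write $d_{g,n} := 3g-3+n$.

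\begin{thm}\label{thm:main}
Let $g \geq 142$. For every integer $j$ such that
\[
g+1 \leq j \leq \frac{16g-29}{15},
\]
there is an algebraic class in $H^{2j}(\M_g)$ that is not tautological.
\end{thm}

\noindent In particular, the space of algebraic classes on $\M_g$ modulo tautological classes has dimension growing at least linearly with $g$. We also obtain a lower bound for the generating sets in \cite[Theorem~1.3]{CLP}.

\begin{cor}\label{cor:STE}
Suppose an STE contains the algebraic classes in $H^{2j}(\Mb_g)$ for all $g$. Then every generating set for this STE includes a class on $\Mb_g$, for each $g \geq 142$ such that $(15j+29)/16 \leq g \leq j-1$.
\end{cor}

With enough marked points, our examples fill out a much larger range.

\begin{thm}\label{thm:pointed}
Let $g \geq 6$ and $n \geq 13g$. For every integer $j$ such that
\[
\max\{g+1,\,149\} \leq j \leq \frac{d_{g,n}-3}{2},
\]
there is an algebraic class in $H^{2j}(\M_{g,n})$ that is not tautological.
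\end{thm}

\noindent By \cite{Harer}, the group $H^{2j}(\M_{g,n})$ vanishes for $2j > d_{g,n}+g-1$. So, for fixed $g \geq 6$, the number of codimensions left undecided is bounded independently of $n$.

The cycles in both theorems are loci of double covers of curves of genus $h$, where $h$ is allowed to grow linearly with $g$. We detect them with holomorphic forms of top degree on $\Mb_{h,k}$, following the method of \cite{GP,vanZelm,ACCHLMT}. In the unpointed case, this requires $k = g-2h+1$. It is therefore not enough to know that such forms exist when $k$ is sufficiently large. One needs a bound on $k$ that is linear in $h$, and this is our new input.

\begin{thm}\label{thm:forms}
If $h \geq 3$ and $k \geq \max\{13h,125\}$, then $H^{d_{h,k},0}(\Mb_{h,k}) \neq 0$. If $h \geq 7$, the same is true for all $k \geq 13h$.
\end{thm}

In genus $1$ and $2$, canonical forms correspond to elliptic and Siegel cusp forms, and examples in genus $3$ come from the invariant theory of plane quartics \cite{CFvdG}. See \cite{CLPW} for the classification of holomorphic forms in low degrees. Our construction does not use explicit modular forms. It applies the standard technique, due to Kawamata and Shokurov, of lifting sections from a log canonical center. The boundary of $\Mb_h$ already has such a center at each curve with trivalent dual graph. Because $12\lambda-\delta$ is ample \cite{CornalbaHarris}, the power of $\lambda$ needed to lift a section from this center does not depend on $h$.

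\medskip

These results fall short of a full answer in two respects. First, they do not address the conjecture that $H^k(\Mb_{g,n})$ is tautological for even $k \leq 20$ \cite[Conjecture~1.8]{CLP}, or the existence of non-tautological cycles on $\M_g$ in codimension at most $g-2$. Second, we have no reason to believe that the constant $16/15$ is optimal. Double cover loci exist up to codimension roughly $3g/2$, and any improvement of Theorem~\ref{thm:forms} extends Theorem~\ref{thm:main} in that direction, through Proposition~\ref{prop:criterion}.

\section{Preliminaries}

In this section, we collect the positivity and vanishing results needed for Theorem~\ref{thm:forms}.

\subsection{The Hodge bundle}\label{sec:hodge}
Fix $h \geq 3$. Let $\ee$ be the Hodge bundle on $\Mb_h$, let $\lambda := \det \ee$, and let $\delta$ be the class of the boundary $\Delta \subset \Mb_h$, a reduced normal crossings divisor on the stack. We use the following two facts.
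\begin{enumerate}
\item The class $a\lambda - \delta$ is ample for $a > 11$ \cite[Theorem~1.3]{CornalbaHarris}.
\item The vector bundle $\ee$ is nef \cite{Fujita}; see also \cite[Section~4]{Kollar}.
\end{enumerate}
Here, a class on a stack is ample or nef if the corresponding $\qq$-divisor on the coarse space is.

\begin{lem}\label{lem:push}
For all $k \geq 0$, we have $H^{d_{h,k},0}(\Mb_{h,k}) \cong H^0(\Mb_h, \omega_{\Mb_h} \otimes \ee^{\otimes k})$.
\end{lem}

\begin{proof}
The forgetful map $\pi \colon \Mb_{h,i+1} \to \Mb_{h,i}$ is the universal curve. Hence $\omega_{\Mb_{h,i+1}} \cong \omega_\pi \otimes \pi^*\omega_{\Mb_{h,i}}$, and $\pi_*\omega_\pi$ is the pullback of $\ee$ to $\Mb_{h,i}$. Now apply the projection formula $k$ times.
\end{proof}

\subsection{A vanishing theorem}
We need the following standard form of Kawamata--Viehweg vanishing on a stack. We include the reduction to the coarse space.

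\begin{lem}\label{lem:KV}
Let $\X$ be a smooth, proper, connected Deligne--Mumford stack with trivial generic stabilizer and projective coarse space. Let $B \subset \X$ be a reduced normal crossings divisor, and let $L$ be a line bundle such that $L-(1-\epsilon)B$ is ample for some rational $0<\epsilon<1$. Then $H^i(\X,\omega_\X \otimes L)=0$ for $i>0$.
\end{lem}

\begin{proof}
Let $c \colon \X \to X$ be the map to the coarse space, which is $\qq$-factorial. For a prime divisor $D \subset X$, let $m_D$ be the order of the stabilizer at its generic point, and set $R := \sum_D (1-1/m_D)D$. Then $K_\X = c^*(K_X+R)$. Write $B = c^*B_X$ for a $\qq$-divisor $B_X$. The pair $(X, R+(1-\epsilon)B_X)$ is klt, since it is \'etale locally a finite quotient of the klt pair $(\X,(1-\epsilon)B)$.

The divisor of a nonzero rational section of $\omega_\X \otimes L$ has the form $c^*N$, where the coefficient of each $D$ in $N$ lies in $\frac{1}{m_D}\zz$. Thus the fractional part satisfies $\{N\} \leq R$, and $c_*(\omega_\X \otimes L) \cong \O_X(\lfloor N \rfloor)$. The divisor $\Theta := R-\{N\}+(1-\epsilon)B_X$ is effective, and $(X,\Theta)$ is klt. Moreover, $\lfloor N \rfloor - (K_X+\Theta)$ pulls back to $L-(1-\epsilon)B$, so it is ample. By \cite[Theorem~1-2-5 and Remark~1-2-6]{KMM}, the sheaf $\O_X(\lfloor N \rfloor)$ has no higher cohomology. The lemma follows, because $c_*$ is exact.
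\end{proof}

\section{Canonical forms on \texorpdfstring{$\Mb_{h,k}$}{Mbarhk}}

Here we prove Theorem~\ref{thm:forms}. For $h \geq 3$ and $s \geq 0$, consider the vector bundle
\[
\F_s := \omega_{\Mb_h} \otimes \lambda^{\otimes 13} \otimes \Sym^s \ee.
\]
It is a direct summand of $\omega_{\Mb_h} \otimes \ee^{\otimes(13h+s)}$. By Lemma~\ref{lem:push}, a nonzero section of $\F_s$ gives a nonzero canonical form on $\Mb_{h,13h+s}$.

Let $\Gamma$ be a connected trivalent graph with $2h-2$ vertices, and let $C_\Gamma$ be the stable curve of genus $h$ with rational components and dual graph $\Gamma$. Its automorphism group is $G := \Aut(\Gamma)$, and it determines a closed substack $x \cong BG$ of $\Mb_h$.

\begin{prop}\label{prop:lift}
For every $s \geq 0$, evaluation at $C_\Gamma$ gives a surjection
\[
H^0(\Mb_h,\F_s) \to \big(\F_s|_{C_\Gamma}\big)^{G}.
\]
\end{prop}

\begin{proof}
Set $d := 3h-3$. Let $\mu \colon \X \to \Mb_h$ be the blowup along $x$, with exceptional divisor $E$, and let $\widetilde\Delta$ be the strict transform of $\Delta$. The curve $C_\Gamma$ has $d$ nodes. Their smoothing parameters are \'etale local coordinates at $x$, in which $\Delta$ is the union of the coordinate hyperplanes. Hence $\widetilde\Delta$ is a reduced normal crossings divisor, and
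\begin{equation}\label{eq:blowup}
\mu^*\Delta = \widetilde\Delta + dE \qquad \text{and} \qquad K_\X = \mu^*K_{\Mb_h} + (d-1)E.
\end{equation}
Let $A := 12\lambda-\delta$, which is ample. By \eqref{eq:blowup}, the divisor $\widetilde\Delta$ is $\mu$-ample. We may therefore fix a rational number $0<\epsilon<1$ such that $\mu^*A+\epsilon\widetilde\Delta$ is ample on $\X$.

Let $\rho \colon \P \to \X$ be the projective bundle of rank one quotients of $\mu^*\ee$, and let $\zeta$ be the class of $\O_\P(1)$. Define
\[
B := \rho^*\widetilde\Delta \qquad \text{and} \qquad L := (s+h)\zeta + \rho^*(\mu^*A+\widetilde\Delta).
\]
The class $\zeta$ is $\rho$-ample, and it is nef because $\ee$ is nef. It follows that
\[
L-(1-\epsilon)B = (s+h)\zeta + \rho^*(\mu^*A+\epsilon\widetilde\Delta)
\]
is ample. Since $h \geq 3$, the stack $\P$ has trivial generic stabilizer. Lemma~\ref{lem:KV} then gives $H^1(\P,\omega_\P \otimes L)=0$.

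We now identify this group. We have $K_\P = -h\zeta+\rho^*(K_\X+\mu^*\lambda)$, and \eqref{eq:blowup} gives $\mu^*A+\widetilde\Delta = 12\mu^*\lambda-dE$. Therefore
\[
K_\P+L = s\zeta+\rho^*\big(\mu^*(K_{\Mb_h}+13\lambda)-E\big).
\]
Furthermore, $R\rho_*\O_\P(s) \cong \mu^*\Sym^s\ee$, and $R\mu_*\O_\X(-E)$ is the ideal sheaf $\mathcal I_x$. We conclude that $H^1(\Mb_h,\F_s \otimes \mathcal I_x)=0$. Hence $H^0(\Mb_h,\F_s)$ surjects onto $H^0(x,\F_s|_x) = (\F_s|_{C_\Gamma})^G$.
\end{proof}

It remains to choose $\Gamma$ so that the target of this surjection is nonzero. For small $h$, we use the following observation.

\begin{lem}\label{lem:invariants}
If $\Gamma$ is $3$-connected and $s \geq |G|-1$, then $(\F_s|_{C_\Gamma})^G \neq 0$.
\end{lem}

\begin{proof}
Since $\Gamma$ is $3$-connected, the canonical map of $C_\Gamma$ is an embedding in $\pp^{h-1}$ \cite[Proposition~2.5]{BayerEisenbud}. So $G$ acts faithfully on $\pp^{h-1}$, and has a free orbit $Z$. As a representation of $G$, the fiber $\F_s|_{C_\Gamma}$ is the tensor product of $H^0(\pp^{h-1},\O(s))$ with a character. Any $|G|$ distinct points impose independent conditions on forms of degree $s \geq |G|-1$. Restriction to $Z$ therefore maps $\F_s|_{C_\Gamma}$ onto the regular representation of $G$. In particular, it has a nonzero invariant vector.
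\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forms}]
Set $s := k-13h \geq 0$. It suffices to show that $\F_s$ has a nonzero section.

Suppose $h \geq 7$. For every even integer $v \geq 12$, there is a connected simple trivalent graph with $v$ vertices and no nontrivial automorphisms \cite{Frucht,BaronImrich}. Take $\Gamma$ to be such a graph with $v=2h-2$, and apply Proposition~\ref{prop:lift}.

For $h=3$, $4$, $5$, and $6$, let $\Gamma$ be the edge graph of the tetrahedron, the triangular prism, the cube, and the pentagonal prism, respectively. These graphs are $3$-connected, with automorphism groups of order $24$, $12$, $48$, and $20$. If $k \geq 125$, then $s \geq 125-78=47$. The result follows from Proposition~\ref{prop:lift} and Lemma~\ref{lem:invariants}.
\end{proof}

\section{Double cover cycles}

In this section, we explain how canonical forms detect non-tautological cycles. The idea of restricting a locus of double covers to a boundary stratum, where it becomes a diagonal, is due to Graber and Pandharipande \cite{GP}. It was adapted to the open moduli space in \cite{vanZelm}, and to targets of higher genus in \cite{ACCHLMT}. We claim no novelty for Proposition~\ref{prop:criterion}, but we give a complete proof in the form that we need.

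\subsection{Classes that annihilate the boundary}
For a stable graph $A$, let $\xi_A \colon \Mb_A \to \Mb_{g,n}$ be the gluing map, where $\Mb_A$ is the product of the moduli spaces attached to the vertices.

\begin{definition}
A class $\beta \in H^*(\Mb_{g,n};\cc)$ is \emph{inert} if $\xi_B^*\beta=0$ for every stable graph $B$ with one edge, and $\beta \cdot \psi_i = \beta \cdot \kappa_a = 0$ for all $i$ and all $a \geq 1$.
\end{definition}

\noindent Classes satisfying the first condition are called minimal in \cite{PZ}. Closely related classes are used in \cite{Canning} to show that tautological rings are not Gorenstein.

A class of Hodge type $(d_{g,n},q)$ or $(q,d_{g,n})$ is inert. Indeed, a space of dimension $d_{g,n}-1$ has no cohomology of these types, and $\Mb_{g,n}$ has none with a Hodge index greater than $d_{g,n}$. This applies to canonical forms, to their complex conjugates, and to the class of a point.

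\begin{lem}\label{lem:glue}
Let $A$ be a stable graph, with an inert class $\beta_v$ at each vertex $v$. Then $\xi_{A*}\big(\bigotimes_v \beta_v\big)$ is inert.
\end{lem}

\begin{proof}
Write $\gamma := \bigotimes_v \beta_v$. The pullback of a $\psi$-class or $\kappa$-class to $\Mb_A$ is a sum of classes of the same kind on the factors. So these classes annihilate $\xi_{A*}\gamma$, by the projection formula.

Let $B$ be a stable graph with one edge. The excess intersection formula \cite[Appendix~A]{GP} expresses $\xi_B^*\xi_{A*}\gamma$ as a sum of pushforwards of two kinds of classes. The first kind is the pullback of $\gamma$ to a graph with one more edge than $A$. The second is the product of $\gamma$ with $-\psi-\psi'$, where $\psi$ and $\psi'$ are attached to the two halves of an edge of $A$. Both vanish, since each $\beta_v$ is inert.
\end{proof}

\begin{lem}\label{lem:detect}
Let $z \in H^{2j}(\Mb_{g,n})$, with $j>0$. If $\int_{\Mb_{g,n}} \beta \cdot z \neq 0$ for some inert class $\beta$, then the restriction of $z$ to $\M_{g,n}$ does not lie in $RH^{2j}(\M_{g,n})$.
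\end{lem}

\begin{proof}
The ring $RH^*(\M_{g,n})$ is generated by $\psi$-classes and $\kappa$-classes. The kernel of restriction from $\Mb_{g,n}$ to $\M_{g,n}$ is spanned by the images of the maps $\xi_{B*}$, for graphs $B$ with one edge \cite[Corollaire~8.2.8]{Deligne}. So, if the restriction of $z$ were tautological, then $z$ would be a sum of boundary pushforwards and monomials of positive degree in $\psi$-classes and $\kappa$-classes. Each of these is annihilated by $\beta$.
\end{proof}

\subsection{Restriction to a boundary stratum}
Fix $h \geq 3$, $g \geq 2h$, and $r \geq 0$. Let $\H \subset \M_{g,2r}$ be the locus of pointed curves $(C,q_1,q_1',\ldots,q_r,q_r')$ admitting an involution that exchanges each $q_i$ with $q_i'$ and has quotient of genus $h$. Let $\Hb \subset \Mb_{g,2r}$ be its closure. Such a double cover has $2g+2-4h$ branch points, so $\Hb$ has pure dimension $2g-h-1+r$. Set
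\begin{equation}\label{eq:numerics}
e := g-2h+1, \qquad k := e+r, \qquad \text{and} \qquad j := g-2+h+r.
\end{equation}
Then $\Hb$ has codimension $j$, and $j = d_{h,k}$. Consider the gluing map
\[
\xi \colon \Mb_{h,k} \times \Mb_{h,k} \to \Mb_{g,2r}
\]
that joins $(Y,p_1,\ldots,p_k)$ to $(Y',p_1',\ldots,p_k')$ by identifying $p_i$ with $p_i'$ for $i \leq e$. The remaining points become the markings $q_i := p_{e+i}$ and $q_i' := p_{e+i}'$. Let $U \subset \M_{h,k}$ be the locus where the underlying unpointed curve has no nontrivial automorphisms. It is open and dense, since $h \geq 3$.

\begin{lem}\label{lem:diagonal}
As a set, $\xi^{-1}(\Hb) \cap (U \times U)$ is the diagonal of $U$.
\end{lem}

\begin{proof}
Let $C$ be a pointed curve in $\Hb$. It is the special fiber of a family over a discrete valuation ring whose generic fiber has an involution as above. Since $\Mb_{g,2r}$ is separated, the involution extends over the family. The ranks of its eigenspaces on the Hodge bundle are constant. Thus $C$ has an involution $\iota$ that exchanges each $q_i$ with $q_i'$ and satisfies
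\begin{equation}\label{eq:inv}
\dim H^0(C,\omega_C)^\iota = h.
\end{equation}

Now suppose $C = Y \cup Y'$ is the image of a point of $U \times U$. If $\iota$ preserved the two components, it would be the identity, contradicting \eqref{eq:inv}. So $\iota$ restricts to an isomorphism $Y \to Y'$. It sends $p_i$ to $p_i'$ for $i>e$, and sends $p_i$ to $p'_{\tau(i)}$ for $i \leq e$, where $\tau$ is a permutation with $\tau^2=1$. Taking residues at $p_1,\ldots,p_e$ gives an exact sequence
\[
0 \to H^0(\omega_Y) \oplus H^0(\omega_{Y'}) \to H^0(\omega_C) \to \big\{(a_i) \in \cc^e : \textstyle\sum a_i = 0\big\} \to 0.
\]
The involution exchanges the two summands on the left, and acts on the right by $(a_i) \mapsto (-a_{\tau(i)})$. Hence $\dim H^0(\omega_C)^\iota$ is $h$ plus the number of transpositions in $\tau$. By \eqref{eq:inv}, $\tau$ is the identity, so the two pointed curves are isomorphic.

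Conversely, let $C$ be obtained by gluing a smooth pointed curve to a copy of itself, and let $\iota$ exchange the two copies. At each node, $\iota$ exchanges the coordinates in the local equation $uv=t$, so it fixes the smoothing parameter $t$. The fixed locus of $\iota$ in the versal deformation space of the pointed curve is therefore smooth, and its tangent space surjects onto the space of smoothing parameters. Its general point is a smooth curve with an involution that exchanges the markings in pairs and satisfies \eqref{eq:inv}. Hence $C$ lies in $\Hb$.
\end{proof}

\begin{prop}\label{prop:criterion}
With notation as in \eqref{eq:numerics}, suppose $H^{d_{h,k},0}(\Mb_{h,k}) \neq 0$. Then, for every $n \geq 2r$, the pullback of $[\H]$ to $\M_{g,n}$ is a non-tautological algebraic class in $H^{2j}(\M_{g,n})$.
\end{prop}

\begin{proof}
Let $\eta$ be a nonzero canonical form on $\Mb_{h,k}$. The refined pullback of $[\Hb]$ along $\xi$ is represented by a cycle of dimension $2d_{h,k}-j = d_{h,k}$, supported on $\xi^{-1}(\Hb)$. By Lemma~\ref{lem:diagonal}, the diagonal is an irreducible component of $\xi^{-1}(\Hb)$, and it has the expected dimension. It therefore appears in this cycle with a coefficient $m>0$ \cite[Proposition~7.1]{Fulton}.

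Again by Lemma~\ref{lem:diagonal}, every other component of the cycle is disjoint from $U \times U$. Its projection to one of the two factors then has dimension less than $d_{h,k}$, so the form $\eta \otimes \overline\eta$ restricts to zero on it. Consequently,
\begin{equation}\label{eq:pairing}
\int_{\Mb_{h,k} \times \Mb_{h,k}} (\eta \otimes \overline\eta) \cdot \xi^*[\Hb] \ = \ m \int_{\Mb_{h,k}} \eta \wedge \overline\eta \ \neq \ 0.
\end{equation}
The class $\xi_*(\eta \otimes \overline\eta)$ is inert by Lemma~\ref{lem:glue}. So the case $n=2r$ follows from Lemma~\ref{lem:detect}.

If $n>2r$, subdivide the first edge of the dual graph by a vertex of genus $0$ that carries the additional markings. This defines a gluing map
\[
\xi' \colon \Mb_{h,k} \times \Mb_{h,k} \times \Mb_{0,n-2r+2} \to \Mb_{g,n},
\]
and the class $\beta := \xi'_*(\eta \otimes \overline\eta \otimes [\mathrm{pt}])$ is inert by Lemma~\ref{lem:glue}. Let $\pi \colon \Mb_{g,n} \to \Mb_{g,2r}$ forget the additional markings. Then $\pi \circ \xi'$ is the projection to the first two factors, followed by $\xi$. Hence $\int \beta \cdot \pi^*[\Hb]$ is equal to \eqref{eq:pairing}, and Lemma~\ref{lem:detect} applies once more.
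\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:pointed}}

By Theorem~\ref{thm:forms} and Proposition~\ref{prop:criterion}, there is a non-tautological algebraic class in $H^{2j}(\M_{g,n})$ whenever we can write $j=g-2+h+r$ with
\begin{equation}\label{eq:conditions}
3 \leq h \leq g/2, \qquad 0 \leq 2r \leq n, \qquad \text{and} \qquad k = g-2h+1+r \geq \max\{13h,125\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $r := 0$ and $h := j-g+2$. The bounds on $j$ say that $h \geq 3$ and $15h \leq g+1$. Hence $h \leq g/2$ and $k=g-2h+1 \geq 13h$. If $h \geq 10$, this gives $k \geq 130$. If $h \leq 9$, then $k \geq g-17 \geq 125$. So \eqref{eq:conditions} holds in both cases.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:STE}]
Fix $g$ in the stated range. Let $S^*(\Mb_g)$ be the ring of classes whose restriction to $\M_g$ is tautological, and set $S^*(\Mb_{g',n'}) := H^*(\Mb_{g',n'})$ for all $(g',n') \neq (g,0)$. Gluing pushforwards vanish on $\M_g$, and $\Mb_g$ is not the source of any forgetful map. So $S^*$ is an STE. It contains every STE that is generated by classes on moduli spaces other than $\Mb_g$. By Theorem~\ref{thm:main}, it does not contain all of the algebraic classes in $H^{2j}(\Mb_g)$.
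\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pointed}]
Take
\[
h := \max\{3,\ j-g+2-\lfloor n/2 \rfloor\} \qquad \text{and} \qquad r := j-g+2-h.
\]
Then $r = \min\{j-g-1,\lfloor n/2 \rfloor\}$, so $0 \leq 2r \leq n$. The upper bound on $j$ gives
\[
j-g+2-\lfloor n/2 \rfloor \ \leq \ \frac{3g+n-6}{2}-g+2-\frac{n-1}{2} \ = \ \frac{g-1}{2}.
\]
Since $g \geq 6$, it follows that $h \leq g/2$.

It remains to bound $k = j-3h+3$. If $h \leq 9$, then $k \geq 149-24=125>13h$. If $h \geq 10$, then $r=\lfloor n/2 \rfloor$. Since $n \geq 13g \geq 26h$, we get $k>r \geq 13h>125$. Thus \eqref{eq:conditions} holds, as required.
\end{proof}

\end{document}
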